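\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\renewcommand\Im{\operatorname{Im}}
\renewcommand\Re{\operatorname{Re}}
\newcommand\eps{\varepsilon}
\newcommand\tr{\operatorname{trace}}
\newcommand\Arg{\operatorname{Arg}}
\newcommand\semi{{\mathrm{sc}}}
\newcommand\HS{{\mathrm{HS}}}
\newcommand\op{{\mathrm{op}}}
\newcommand\condo{\textbf{C0}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Concentration of eigenvalues, row by row]
{Random matrices: \\ Concentration of eigenvalues, one row at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20}

\begin{abstract}
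Tao and Vu proved that the number of eigenvalues of a Wigner matrix in an
interval agrees with the semicircular prediction up to an error
$O(\log^{O(1)} n)$, with a stretched exponential tail, if the entries match
three moments with GUE. We give a short self-contained proof which needs no
moment matching. We reveal the matrix one row at a time while moving the
spectral parameter along a straight line, and apply an elementary martingale
inequality. A small refinement gives their companion bound on the extreme
eigenvalues, again with no moment matching.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to give a simple proof of the concentration theorem
of Tao and Vu \cite{TV} for the eigenvalue counting function of a Wigner
matrix. We work with the following model.

\begin{definition}[Wigner matrices]
Let $n \geq 2$. A \emph{Wigner matrix} is a random Hermitian matrix
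$M_n = (\xi_{ij})_{1 \leq i,j \leq n}$ whose entries on and above the diagonal
are independent and have mean zero, with $\E|\xi_{ij}|^2 = 1$ for $i \neq j$.
It \emph{obeys Condition \condo} if there are constants $C, C'$ such that
$\P(|\xi_{ij}| \geq t^C) \leq e^{-t}$ for all $i,j$ and all $t \geq C'$.
\end{definition}

This includes the model of \cite{TV}, which also asks for independent real and
imaginary parts and a common variance on the diagonal. We put
$W_n := \frac{1}{\sqrt n} M_n$, write $N_I$ for the number of eigenvalues of
$W_n$ in an interval $I$, and let
$\rho_\semi(y) := \frac{1}{2\pi}(4-y^2)_+^{1/2}$. The notations $X \ll Y$ and
$X = O(Y)$ mean $|X| \leq CY$. The positive constants $C, c$ may change from
line to line. They are absolute, except that when Condition {\condo} is assumed
they may depend on the constants in that condition.

By Wigner's semicircle law, $N_I$ is typically $n\int_I \rho_\semi + o(n)$.
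Erd\H{o}s, Yau and Yin \cite{EYY} reduced the error to
$\log^{O(\log\log n)} n$ under Condition \condo. The main theorem of Tao and Vu
\cite[Theorem 8]{TV} brings the exponent down to a constant. It states that
\begin{equation}\label{tv}
\P\Big( \Big|N_I - n\int_I \rho_\semi(y)\,dy\Big| \geq T \Big)
\ll n^{O(1)} \exp(-cT^c)
\end{equation}
for all intervals $I$ and all $T>0$, provided that $M_n$ obeys Condition
{\condo} and its off-diagonal entries have the same moments up to third order
as those of the Gaussian Unitary Ensemble (GUE). We prove a slightly stronger
statement.

\begin{theorem}[Counting function]\label{main}
Let $M_n$ be a Wigner matrix obeying Condition \condo. For every interval $I$
and every $T>0$,
\[
\P\Big( \Big|N_I - n\int_I \rho_\semi(y)\,dy\Big| \geq T \Big)
\ll \exp\big(-c\,(T/\log^2 n)^c\big).
\]
\end{theorem}

This implies \eqref{tv}: if $T \geq \log^4 n$ then $T/\log^2 n \geq T^{1/2}$,
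and otherwise $n\exp(-T^{1/4}) \geq 1$.

Polylogarithmic bounds without moment matching are already known in several
settings. For identically distributed entries, Cacciapuoti, Maltsev and Schlein
\cite{CMS} reach the scale $\log n$ in the subgaussian case, and G\"otze,
Naumov, Tikhomirov and Timushev \cite{GNT,GNTT} reach $\log^2 n$ with
$4+\eps$ moments; see also \cite{BLZ} for optimal rigidity estimates. Our
contribution is the proof, and we have not tried to optimize $c$ or the power
of the logarithm.

The usual route to such results (see \cite{BK} for an exposition) has three
stages. First one bounds the entries of the resolvent at
$z = E+\sqrt{-1}\eta$, by a stability analysis of the self-consistent equation
and an induction from large $\eta$ to small $\eta$. Next one improves the error
in the Stieltjes transform from $(n\eta)^{-1/2}$ to $(n\eta)^{-1}$. This is done
by fluctuation averaging in \cite{EYY,CMS}, by recursive moment estimates in
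\cite{GNT,GNTT,HKR}, and by comparison with GUE in \cite{TV}. Finally one
integrates over $z$ to recover $N_I$.

We use none of these stages. Instead we follow two scalars, the trace of the
resolvent and the argument of the characteristic polynomial, through the top
left $k \times k$ minors of $W_n$. They are evaluated at equally spaced points
$z_k$ on a line segment. The segment is chosen so that moving from $z_{k-1}$ to
$z_k$ cancels the main effect of the $k^{\mathrm{th}}$ row. After normalization,
what is left of the $k^{\mathrm{th}}$ step has outward drift and variance
$O(\frac{1}{n-k+1})$, and the logarithms in Theorem \ref{main} come from summing
the harmonic series. Each endpoint of $I$ needs one segment and one stopping
time, and the bulk and the edge are treated alike.

Several ingredients have precedents. The segment is a characteristic of a
Burgers-type equation for the limiting spectra of minors, an equation known in
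free probability \cite{ST}. The use of characteristics for random matrices goes
back to Pastur \cite{Pastur}. The arguments closest to ours are those of Huang
and Landon \cite{HL} and Adhikari and Huang \cite{AH}, who combine
characteristics with stopping times to prove rigidity for Dyson Brownian motion,
and of von Soosten and Warzel \cite{SW}, who obtain the error $(n\eta)^{-1/2}$
in the bulk for Wigner matrices with regular entry densities. In those papers
time drives a diffusion, and to reach general entries from a diffusion one adds
a comparison argument, as in \cite{CEH}. Taking the size of the minor as time
makes this unnecessary. Martingales built from rows and Schur complements are
classical at a fixed spectral parameter \cite{BS}, and a martingale with
harmonic variances appears in the analysis of the GUE determinant in
\cite{TVdet}.

Theorem \ref{main} is proved in Sections \ref{point-sec}--\ref{row-sec}. The
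only probabilistic tools are two standard moment inequalities, which are proved
in Appendix \ref{app}. In Section \ref{edge-sec} we reuse the same computation
to obtain the second theorem of Tao and Vu \cite[Theorem 14]{TV}, which they
proved under four matching moments.

\begin{theorem}[Extreme eigenvalues]\label{main2}
Let $M_n$ be a Wigner matrix obeying Condition \condo. For every $T>0$,
\[
\P\big( \|W_n\|_\op \geq 2 + Tn^{-2/3} \big) \ll n^{O(1)}\exp(-cT^c).
\]
\end{theorem}

\section{Reduction to a single spectral parameter}\label{point-sec}

For a probability measure $\mu$ on $\R$ and a point $z = E+\sqrt{-1}\eta$ with
$\eta>0$, define
\[
s_\mu(z) := \int \frac{d\mu(y)}{y-z}, \qquad
\Theta_\mu(z) := \int \Arg(z-y)\,d\mu(y),
\]
where $\Arg$ takes values in $(0,\pi)$. The subscripts $W_n$ and $\semi$ will
refer to the empirical spectral measure of $W_n$ and to $\rho_\semi(y)\,dy$.
We write $\|X\|_p := (\E|X|^p)^{1/p}$, and for real $p \geq 2$ we set
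\[
K = K_p := p \max_{i,j} \|\xi_{ij}\|_{2p}^2 .
\]
Thus $K \geq p$, and Condition {\condo} gives $K_p \ll p^{O(1)}$. We will deduce
Theorem \ref{main} from the following estimate at one point.

\begin{theorem}[Concentration at a point]\label{point}
Let $M_n$ be a Wigner matrix and let $p \geq 2$ be such that $K<\infty$. Suppose
that $Q := n\eta \Im s_\semi(z) \geq 2$, and let $0<t\leq \sqrt Q$. Then
\[
n\eta\,|s_{W_n}(z)-s_\semi(z)| \leq t
\quad\text{and}\quad
n\,|\Theta_{W_n}(z)-\Theta_\semi(z)| \leq t
\]
with probability at least $1-(CK^2 t^{-1}\log n)^p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{point}]
Let $J$ be $(E,\infty)$ or $[E,\infty)$. We use a form of Pleijel's inequality
\cite{Pleijel} (applied to Wigner matrices in \cite{ES}):
\begin{equation}\label{pleijel}
|\pi\mu(J) - \Theta_\mu(z) - \eta\Re s_\mu(z)| \leq \pi\eta\Im s_\mu(z).
\end{equation}
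It is enough to check this for a point mass at $y$. With $\phi := \Arg(z-y)$ we
have $\frac{\eta}{y-z} = -\sin\phi\cos\phi+\sqrt{-1}\sin^2\phi$. If $y \notin J$
then $\phi \leq \pi/2$ and the left side is $\int_0^\phi 2\sin^2 u\,du$. If
$y \in J$ then $\phi \geq \pi/2$ and the left side is
$\int_\phi^\pi 2\sin^2 u\,du$. In both cases it is at most $\pi\sin^2\phi$.

We may assume $16 \leq T \leq n$, since the theorem is trivial otherwise. For
fixed $E$, the quantity
\[
Q = n\int \frac{\eta^2}{(y-E)^2+\eta^2}\,\rho_\semi(y)\,dy
\]
increases continuously from $0$ to $n$ with $\eta$, so we can choose $\eta$ with
$Q=T/8$. Apply Theorem \ref{point} with $t=\sqrt Q$. When its conclusion holds,
\eqref{pleijel} for the two measures gives
\[
\pi\Big|N_J - n\int_J\rho_\semi\Big|
\leq 2\sqrt Q+\pi(2Q+\sqrt Q) < 4\pi Q = \frac{\pi T}{2}.
\]
Every interval is the difference of two nested sets, each of which is such a
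half-line, or $\R$, or empty. Hence
\begin{equation}\label{moment-form}
\P\Big( \Big|N_I - n\int_I \rho_\semi\Big| \geq T \Big)
\leq \Big(\frac{CK_p^2\log n}{\sqrt T}\Big)^p .
\end{equation}
Since $K_p \ll p^{O(1)}$, the right side is at most $e^{-p}$ for
$p := c(T/\log^2 n)^c$ with $c$ small, provided that this $p$ is at least $2$.
If it is not, there is nothing to prove.
\end{proof}

\begin{remark}
Condition {\condo} was used only to choose $p$. For instance, \eqref{moment-form}
with $p=2$ shows that $N_I-n\int_I\rho_\semi$ is $O(\log^2 n)$ in probability as
soon as the entries have bounded fourth moments.
\end{remark}

\section{The minors, and a stopping time}\label{minor-sec}

We turn to Theorem \ref{point}. Fix $z$ and put
\[
w = re^{\sqrt{-1}\theta} := -\frac{1}{s_\semi(z)}, \qquad
\beta := \Im s_\semi(z) = \frac{\sin\theta}{r},
\]
where $0<\theta<\pi$. Thus $Q=n\eta\beta$. The familiar identity
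$s_\semi^2+zs_\semi+1=0$ says that $z=w+1/w$. In particular
$\eta=(r-1/r)\sin\theta$, so $r>1$ and $0<\beta<1$. We also have
\begin{equation}\label{potential}
\int \log(z-y)\,\rho_\semi(y)\,dy = \log w+\frac{1}{2w^2},
\end{equation}
because both sides have $z$-derivative $1/w$ and equal $\log z+o(1)$ as
$\eta\to\infty$.

For $0 \leq k \leq n$, let $H_k$ be the top left $k\times k$ minor of $W_n$. For
$\Im\zeta>0$ set
\[
v_k(\zeta) := \zeta+\frac1n\tr(H_k-\zeta)^{-1}, \qquad
\Phi_k(\zeta) := \sum_{j=1}^k \Arg(\zeta-\lambda_j(H_k)),
\]
where the $\lambda_j(H_k)$ are the eigenvalues of $H_k$. Thus $v_0(\zeta)=\zeta$
and $\Phi_0=0$. We shall see that $v_k \approx v_{k-1}-v_{k-1}'/(nv_{k-1})$.
This suggests that the point at which $v_k$ equals $w$ moves by $1/(nw)$ at each
step. Accordingly we define
\[
z_k := w+\frac{k}{nw}, \qquad
\eta_k := \Im z_k = \eta+\frac{n-k}{n}\beta, \qquad
\delta_k := \frac{\beta}{n\eta_k},
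\]
so that $z_0=w$ and $z_n=z$. We will always have $n\eta\geq2$, and therefore
\begin{equation}\label{harmonic}
\delta_k \leq \frac{1}{n-k+1}.
\end{equation}
The two scalars that we follow are
\[
A_k := n\eta_k\,(v_k(z_k)-w), \qquad
B_k := \Phi_k(z_k)-k\theta-\Im\frac{k^2}{2nw^2}.
\]
They start at $A_0=B_0=0$. By $z=w+1/w$ and \eqref{potential}, they end at
\[
A_n = n\eta\,(s_{W_n}(z)-s_\semi(z)), \qquad
B_n = n\,(\Theta_{W_n}(z)-\Theta_\semi(z)).
\]

\begin{proposition}[Adding one row]\label{step}
Suppose that $n\eta\geq2$ and $Q\geq1/4$. Let $1\leq k\leq n$, and condition on a
value of $H_{k-1}$ for which $|A_{k-1}|\leq\sqrt Q$. Then for both $X=A$ and
$X=B$,
\[
|\E X_k| \leq |X_{k-1}|+O(K^2\delta_k), \qquad
\|X_k-\E X_k\|_p \ll K\delta_k^{1/2}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{point}, assuming Proposition \ref{step}]
Note that $n\eta\geq Q\geq2$. Let $\tau$ be the first $k$ with $|A_k|>\sqrt Q$,
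or $n$ if there is none. The event $\{\tau\geq k\}$ is determined by $H_{k-1}$,
and Proposition \ref{step} applies on it. So we may apply the martingale
inequality of Lemma \ref{martingale} to $A_{\min(k,\tau)}$ and to
$B_{\min(k,\tau)}$. By \eqref{harmonic},
\[
\|A_\tau\|_p+\|B_\tau\|_p
\ll K^2\sum_{k=1}^n\delta_k+K\Big(p\sum_{k=1}^n\delta_k\Big)^{1/2}
\ll K^2\log n .
\]
By Markov's inequality, $|A_\tau|,|B_\tau|\leq t$ with the required probability.
As $t\leq\sqrt Q$, this forces $\tau=n$, and the theorem follows.
\end{proof}

\section{Adding one row}\label{row-sec}

We now prove Proposition \ref{step}. In this section $H_{k-1}$ is deterministic.
We abbreviate
\[
R(\zeta) := (H_{k-1}-\zeta)^{-1}, \quad v := v_{k-1}, \quad
\delta := \delta_k, \quad
\Lambda := v(z_{k-1})-w = \frac{A_{k-1}}{n\eta_{k-1}}.
\]

\subsection*{The Schur complement}
Write $H_k = \left(\begin{smallmatrix} H_{k-1} & x\\ x^* & h
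\end{smallmatrix}\right)$. Then
\begin{equation}\label{schur}
\det(\zeta-H_k) = F(\zeta)\det(\zeta-H_{k-1}), \qquad
F(\zeta) := \zeta-h+x^*R(\zeta)x .
\end{equation}
The entries of $x$ are independent with mean zero and variance $1/n$, and
$\E h=0$, so $\E F=v$ and $\E F'=v'$. Writing $\|\cdot\|_\HS$ for the
Hilbert--Schmidt norm, we have from the spectral theorem that
\begin{equation}\label{ward}
|v'| \leq 1+\frac1n\|R\|_\HS^2 = \frac{\Im v}{\Im\zeta}, \qquad
|F'| \leq 1+|Rx|^2 = \frac{\Im F}{\Im\zeta}.
\end{equation}
In particular $\Im F>0$. Taking logarithmic derivatives and arguments in
\eqref{schur} gives
\begin{equation}\label{recursion}
v_k = v-\frac{F'}{nF}, \qquad \Phi_k = \Phi_{k-1}+\Arg F .
\end{equation}
(In the second identity the two sides differ by a constant multiple of $2\pi$,
which is seen to vanish by sending $\zeta$ up the imaginary axis.)

\subsection*{Moving the spectral parameter}
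Since $|\Lambda|\leq\sqrt Q/(n\eta_k)$ and $Q=n\eta\beta\geq1/4$, we have
\begin{equation}\label{lambda}
|\Lambda|^2\leq\delta, \qquad |\Lambda|\leq\beta/\sqrt Q\leq2\Im w .
\end{equation}
Hence $\Im v(z_{k-1})/\eta_{k-1}\leq3\Im w/\eta_k=3nr^2\delta$. The segment $S$
from $z_{k-1}$ to $z_k$ has length $1/(nr)\leq\eta/2$, so
$|y-\zeta|\geq|y-z_{k-1}|/2$ for all $y\in\R$ and $\zeta\in S$. By \eqref{ward}
it follows that
\begin{equation}\label{hs}
1+\frac1n\|R(\zeta)\|_\HS^2 \leq 12nr^2\delta \qquad (\zeta\in S).
\end{equation}
Put $\gamma := \eta_k\max_{\zeta\in S}\|R(\zeta)\|_\op$. Until Section
\ref{edge-sec} we use only the trivial bound $\gamma\leq1$. By \eqref{hs}, on $S$
we have $v'=O(nr^2\delta)$ and
$v''=\frac2n\tr R^3=O(\gamma nr^2\delta/\eta_k)$. As $z_k-z_{k-1}=1/(nw)$,
Taylor's theorem gives
\begin{align}
v(\zeta) &= w+\Lambda+O(r\delta) \qquad (\zeta\in S), \label{taylor1}\\
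v(z_k) &= w+\Lambda+\frac{v'(z_k)}{nw}
          +O\Big(\frac{\gamma\delta}{n\eta_k}\Big). \label{taylor2}
\end{align}

From now on, functions written without an argument are evaluated at $z_k$. The
new row enters through the two random variables
\[
U := \frac Fw-1, \qquad V := \frac{\eta_k(F'-v')}{w}.
\]
The bound for quadratic forms in Lemma \ref{quadratic} gives
$\|F-v\|_p\ll K(n^{-1/2}+n^{-1}\|R\|_\HS)$ and
$\|F'-v'\|_p\ll Kn^{-1}\|R\|_\op\|R\|_\HS$. Together with \eqref{lambda},
\eqref{hs} and \eqref{taylor1}, this yields
\begin{equation}\label{uv}
\E U=\frac\Lambda w+O(\delta), \quad \|U\|_p\ll K\delta^{1/2}, \quad
\E V=0, \quad \|V\|_p\ll K\gamma\delta^{1/2}.
\end{equation}

\subsection*{The estimate for $B_k$}
The function $\Phi_{k-1}(\zeta)$ is the imaginary part of a primitive of
$-\tr R(\zeta)=n(\zeta-v(\zeta))$. Also
$n\int_S(\zeta-w)\,d\zeta=\frac{k^2-(k-1)^2}{2nw^2}$. So by \eqref{recursion} and
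\eqref{taylor1},
\begin{align*}
B_k-B_{k-1}
&= \Arg F-\theta-\Im\Big(n\int_S(v(\zeta)-w)\,d\zeta\Big)\\
&= \Arg F-\theta-\Im\frac\Lambda w+O(\delta),
\end{align*}
with a deterministic error term. Now $\Arg F-\theta$ lies in $(-\pi,\pi)$ and is
an argument of $1+U$. It is therefore both $O(|U|)$ and $\Im U+O(|U|^2)$; this
follows from the series for $\log(1+U)$ when $|U|\leq1/2$, and is trivial
otherwise. By \eqref{uv}, the first bound gives
$\|B_k-\E B_k\|_p\ll K\delta^{1/2}$. The second gives
$\E B_k=B_{k-1}+O(K^2\delta)$, since the terms $\Im(\Lambda/w)$ cancel.

\subsection*{The estimate for $A_k$}
By \eqref{recursion} and \eqref{taylor2},
\begin{equation}\label{ak}
A_k = n\eta_k\Lambda+Y+O(\gamma\delta), \qquad
Y := \eta_k\Big(\frac{v'}{w}-\frac{F'}{F}\Big),
\end{equation}
again with a deterministic error term. The definitions give the exact identities
\begin{equation}\label{y}
Y = \frac{\eta_kF'}{F}\,U-V = \frac{\eta_kv'}{w}\,U-YU-V .
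\end{equation}
By \eqref{ward} we have $|\eta_kF'/F|\leq\Im F/|F|\leq1$. The first identity and
\eqref{uv} thus show that $\|Y\|_p\ll K\delta^{1/2}$. This is the required bound
for $A_k-\E A_k=Y-\E Y$.

For the mean we use the second identity. Since $v=w(1+\E U)$, \eqref{ward} gives
$|\eta_kv'/w|\leq(\Im v)/r\leq\sin\theta+|\E U|$. Hence
\[
|\E Y| \leq |\E U|\sin\theta+|\E U|^2+\|Y\|_2\|U\|_2 .
\]
By \eqref{uv}, the first term on the right is
$\beta|\Lambda|+O(\delta\sin\theta)$. The weight $n\eta_k$ in the definition of
$A_k$ absorbs $\beta|\Lambda|$ exactly:
\[
n\eta_k|\Lambda|+\beta|\Lambda| = n\eta_{k-1}|\Lambda| = |A_{k-1}| .
\]
We conclude from \eqref{ak} that
\begin{equation}\label{drift}
|\E A_k| \leq |A_{k-1}|
+O\big(|\Lambda|^2+(\gamma+\sin\theta+\delta)\delta+K\delta^{1/2}\|Y\|_2\big).
\end{equation}
The error term is $O(K^2\delta)$, by \eqref{lambda} and the bound on $\|Y\|_p$.
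This proves Proposition \ref{step}, and with it Theorem \ref{main}. \qed

\section{The largest eigenvalue}\label{edge-sec}

We now prove Theorem \ref{main2}. As in the treatment of Dyson Brownian motion in
\cite{AH}, we consider the first time that the largest eigenvalue
$\lambda_{\max}$ crosses a barrier. Before that time the points $z_k$ keep away
from the spectrum, which improves the error terms of Section \ref{row-sec}.

\begin{proposition}[No first crossing]\label{crossing}
Let $M_n$ be a Wigner matrix, let $E>2$, and put $\omega:=(1-4/E^2)^{1/2}$ and
$\eps:=(n\omega^3)^{-1/2}$. Let $p\geq4$ satisfy $K^3\eps^{1/2}\log n\leq c_0$,
where $c_0>0$ is a sufficiently small absolute constant. Then the probability
that
\begin{equation}\label{barrier}
\lambda_{\max}(H_k) \leq E-\frac{2(n-k)}{En}
\end{equation}
for all $1\leq k<n$, and that $W_n$ has an eigenvalue within $1/n$ of $E$, is at
most $2^{-p}$.
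\end{proposition}

\begin{proof}[Proof of Theorem \ref{main2}, assuming Proposition \ref{crossing}]
We may assume that $T$ is large and that $T\geq\log^{100}n$. As $-M_n$ is also a
Wigner matrix, it suffices to show that with the required probability
\begin{equation}\label{curve}
\lambda_{\max}(M_m) \leq 2(m+Tm^{1/3})^{1/2} \qquad (1\leq m\leq n),
\end{equation}
where $M_m$ is the top left $m\times m$ minor of $M_n$. Indeed, the case $m=n$
gives $\lambda_{\max}(W_n)<2+Tn^{-2/3}$.

With probability $1-O(n^2\exp(-T^c))$, all $|\xi_{ij}|$ are at most $T^{1/4}$.
Suppose that this holds and that \eqref{curve} first fails at $m$. Since
$\lambda_{\max}(M_m)\leq mT^{1/4}$, we have $m>T^{1/4}$, and
$\lambda_{\max}(M_m/\sqrt m)$ is within $1/m$ of one of the points
\[
E = 2(1+Tm^{-2/3})^{1/2}+j/m, \qquad j=0,1,\dots,\lfloor m^2T\rfloor .
\]
For $k<m$, \eqref{curve} gives
\[
\lambda_{\max}\Big(\frac{M_k}{\sqrt m}\Big)
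\leq 2\Big(\frac km+Tm^{-2/3}\Big)^{1/2}
\leq \Big(E^2-\frac{4(m-k)}{m}\Big)^{1/2}
\leq E-\frac{2(m-k)}{Em}.
\]
Thus the event in Proposition \ref{crossing} occurs for the Wigner matrix $M_m$
and the point $E$. For each such pair $(m,E)$ we have
$\omega^2\geq\frac12\min(1,Tm^{-2/3})$, so $m\omega^3\gg T^{1/4}$ and
$\eps^{1/2}\ll T^{-1/16}$. The proposition therefore applies with $p=T^c$ for
small $c$. A union bound over the $O(n^3T)$ pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crossing}]
We may assume $\eps\leq1/4$. Choose $\eta$ so that $Q=1/4$, and use the notation
of Sections \ref{minor-sec} and \ref{row-sec}. Since
$E=(r+1/r)\cos\theta\leq r+1/r$, we have $\omega\leq\frac{r^2-1}{r^2+1}$. Hence
\begin{equation}\label{speed}
1-r^{-2}\geq\omega, \qquad
\frac2E-\Re\frac1w \geq \frac{2r}{r^2+1}-\frac1r \geq \frac\omega r .
\end{equation}
From $\frac14=Q=n(1-r^{-2})\sin^2\theta$ we get $\sin\theta\leq\eps\omega/2$.
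It follows that $n\eta=1/(4\beta)\geq2$. Note also that
$\delta_k\leq4\beta^2\leq4\sin^2\theta$.

Let $0<a\leq1/8$ be chosen later. Let $\tau$ be the first $k\geq1$ for which
$|A_k|>a$ or \eqref{barrier} fails, or $n$ if there is none. Condition on a value
of $H_{k-1}$ with $\tau\geq k$, so that Section \ref{row-sec} applies. Every point
of $S$ has real part at least $\Re z_{k-1}=E-\frac{n-k+1}{n}\Re\frac1w$. By
\eqref{barrier} and \eqref{speed}, its distance from each eigenvalue of $H_{k-1}$
is therefore at least $\frac{(n-k+1)\omega}{nr}$. This gives
$\gamma\delta\leq\frac{\sin\theta}{(n-k+1)\omega}$, and so by \eqref{harmonic}
\begin{equation}\label{gain}
(\gamma+\sin\theta)\delta \leq \frac{\eps}{n-k+1}.
\end{equation}
Next, $F=w(1+U)$ implies $|\eta_kF'/F|\leq\Im F/|F|\leq\sin\theta+2|U|$. Inserting
this in the first identity of \eqref{y}, and using \eqref{uv} and
$\delta^{1/2}\leq2\sin\theta$, we obtain
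\[
\|Y\|_{p/2} \ll K^2(\gamma+\sin\theta)\delta^{1/2}.
\]
By \eqref{ak}, \eqref{drift} and \eqref{gain}, it follows that
\begin{gather*}
|\E A_k| \leq |A_{k-1}|
 +O\Big(\frac{a^2}{(n\eta_{k-1})^2}+\frac{K^3\eps}{n-k+1}\Big),\\
\|A_k-\E A_k\|_{p/2}^2 \ll \frac{K^4\eps}{n-k+1}.
\end{gather*}
Now $\sum_{k=1}^n(n\eta_{k-1})^{-2}=\sum_{j=1}^n(n\eta+j\beta)^{-2}\leq1/Q=4$.
Removing the conditioning and applying Lemma \ref{martingale} to
$A_{\min(k,\tau)}$ with exponent $p/2$, we get
\[
\|A_\tau\|_{p/2} \leq C_1(a^2+K^3\eps^{1/2}\log n)
\]
for an absolute constant $C_1\geq1$. Take $a:=1/(8C_1)$ and $c_0:=a^2$. Then
$\|A_\tau\|_{p/2}\leq a/4$, so $\P(|A_\tau|>a)\leq2^{-p}$.

If $|A_\tau|\leq a$ and \eqref{barrier} holds for all $k<n$, then $\tau=n$ and
\[
\sum_{j=1}^n\frac{\eta^2}{(\lambda_j(W_n)-E)^2+\eta^2}
= Q+\Im A_n < \frac12 .
\]
So no eigenvalue of $W_n$ lies within $\eta$ of $E$. As $\eta\geq2/n$, the claim
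follows.
\end{proof}

\appendix

\section{Two moment inequalities}\label{app}

The first lemma is the martingale inequality that comes from the uniform
smoothness of $L^p$ (see Pinelis \cite{Pinelis} and Rio \cite{Rio}), with a drift
allowed.

\begin{lemma}[Martingales with drift]\label{martingale}
Let $p\geq2$. Let $X_0=0,X_1,\dots,X_n$ be complex random variables in $L^p$,
adapted to a filtration with conditional expectations $\E_k$. Suppose that
$|\E_{k-1}X_k|\leq|X_{k-1}|+a_k$ and $\|X_k-\E_{k-1}X_k\|_p\leq b_k$ for some
constants $a_k,b_k\geq0$. Then
\[
\|X_n\|_p \leq \sum_{k=1}^na_k+\Big(p\sum_{k=1}^nb_k^2\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
We claim that $\|X+Y\|_p^2\leq\|X\|_p^2+p\|Y\|_p^2$ whenever $\E(Y|X)=0$. We may
assume $\|X\|_p>0$. By Jensen's inequality, $f(t):=\E|X+tY|^p$ attains its minimum
over $\R$ at $0$, so $f>0$ and $f'(0)=0$. By H\"older's inequality,
\[
f'' \leq p(p-1)\,\E|X+tY|^{p-2}|Y|^2 \leq p^2f^{1-2/p}\|Y\|_p^2 .
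\]
Hence $(f^{2/p})''\leq\frac2pf^{2/p-1}f''\leq2p\|Y\|_p^2$, and the claim follows by
integrating twice. Taking $X=\E_{k-1}X_k$ and $Y=X_k-X$ gives
$\|X_k\|_p^2\leq(\|X_{k-1}\|_p+a_k)^2+pb_k^2$, and the lemma follows by induction.
\end{proof}

The second lemma is a weak form of the Hanson--Wright inequality \cite{HW}.

\begin{lemma}[Quadratic forms]\label{quadratic}
Let $p\geq2$, and let $\xi=(\xi_1,\dots,\xi_m)$ have independent complex entries
with mean zero, variance one, and $p\|\xi_i\|_{2p}^2\leq K$. Then every
deterministic $m\times m$ matrix $G=(g_{ij})$ satisfies
\[
\|\xi^*G\xi-\tr G\|_p \leq 4K\|G\|_\HS .
\]
\end{lemma}

\begin{proof}
We use Lemma \ref{martingale} with $a_k=0$. It bounds the $L^p$ norm of the
diagonal part $\sum_ig_{ii}(|\xi_i|^2-1)$ by $2K\|G\|_\HS$. Applied twice, it gives
\[
\Big\|\sum_i\overline{\xi_i}\sum_{j<i}g_{ij}\xi_j\Big\|_p^2
\leq K\sum_i\Big\|\sum_{j<i}g_{ij}\xi_j\Big\|_p^2
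\leq K^2\|G\|_\HS^2 .
\]
The terms with $j>i$ are handled in the same way.
\end{proof}

\end{document}
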